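\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[Navier--Stokes on generic surfaces]{H\"ormander's Condition for the Navier--Stokes Equations on Generic Compact Surfaces}
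\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a closed oriented surface with a generic Riemannian metric, any two eigenmodes of the Laplacian with different eigenvalues generate a dense space of divergence-free fields under the Euler nonlinearity. More generally, a set of band-limited fields does so if and only if it is not contained in one eigenspace. This is H\"ormander's bracket condition for the stochastic Navier--Stokes equations. It implies exponential mixing at every viscosity when two modes are forced, or when a single Brownian motion acts on their sum.

The proof uses no formula for the eigenfunctions. We vary the metric in two ways. Rapidly oscillating variations rule out regular annihilators of the brackets. Approximation by analytic metrics and averaging over linearized Euler flows then remove the regularity assumption.
\end{abstract}

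\maketitle
\tableofcontents

\section{Introduction and Main Result}

\noindent A basic assumption in the statistical theory of turbulence is that a fluid stirred at a few large scales has a unique stationary state. In two dimensions this was proved for noises acting on a number of modes that grows as the viscosity decreases \cite{EMS,BKL,KS}. Hairer and Mattingly \cite{HM06,HM08} then showed that on the flat torus four real Fourier modes suffice at every viscosity. In \cite{HM11} they reduced the question, for a large class of equations, to a version of H\"ormander's bracket condition.

The analysis in \cite{HM11} does not depend on the geometry of the underlying space, but the verification of the bracket condition does. It is done by multiplying eigenfunctions of the Laplacian, and on a general surface no formula for these products is available. In this article we decide the bracket condition, for all forcings made of finitely many modes, on a generic closed surface of any genus.

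\subsection{The bracket condition}

Let $(\Sigma,g)$ be a closed connected oriented surface, and let $\X$ be the space of smooth divergence-free vector fields with the $C^\infty$ topology. With $P$ the Leray projection, the symmetrized Euler nonlinearity is
\begin{align*}
B(u,v)=P(\nabla_uv+\nabla_vu)\,.
\end{align*}
We consider the stochastic Navier--Stokes equation
\begin{align}\label{sns}
du=\big(\nu\Delta u-\kappa u-\tfrac12B(u,u)\big)dt+\sum_{k=1}^dv_k\,dW_k\,.
\end{align}
Here $\Delta\le0$ is the Hodge Laplacian, $\nu>0$, $v_k\in\X$, and the $W_k$ are independent Brownian motions. The friction coefficient is $\kappa\ge0$. If the genus is positive we assume $\kappa>0$, since viscosity does not damp harmonic fields.

For $\cZ\subset\X$, let $V_g(\cZ)$ be the smallest linear subspace of $\X$ that contains $\cZ$ and is closed under $B$. It is spanned by the iterated brackets of elements of $\cZ$, such as $B(v_1,B(v_1,v_2))$. The bracket condition of \cite{HM11} is that $V_g(\{v_1,\dots,v_d\})$ be dense.

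We call $v\in\X$ an \emph{eigenmode} if it belongs to an eigenspace of $\Delta$, and \emph{band-limited} if it is a finite sum of eigenmodes. The form $B$ vanishes on each eigenspace, so the bracket condition fails for a forcing contained in one of them. Symmetries give further obstructions. For example, fields invariant under an isometry generate only invariant fields.

\subsection{Earlier results}

On the flat torus the brackets were analysed by E and Mattingly \cite{EM}, by Agrachev and Sarychev \cite{AS05}, and in \cite{HM06}. Rodrigues \cite{Rod} treated rectangles. The round sphere is treated in \cite{AS08}, and the corresponding stochastic equation in \cite{HM11}. All these works compute with explicit eigenfunctions.

The closest earlier work is \cite{AS08}, where Agrachev and Sarychev raised the question of how low-mode forcing acts on a general surface. For generic simply connected analytic domains with Lions boundary conditions, they obtained controllability of finite-dimensional projections by a few suitable modes.

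A different line of work gives up eigenmodes and designs the noise. Exponential mixing with localized noise is proved in \cite{LXZ}. Zhao \cite{Zhao} proves it in every smooth bounded planar domain, using $33$ specially constructed localized fields. To our knowledge, the bracket condition for eigenmode forcing has remained open on all closed surfaces other than flat tori and round spheres.

\subsection{Variations of the metric}

We sketch the argument. Multiply $g$ by $1+\lambda^{-l}b\cos(\lambda S)$, where $b$ is a bump function and $S$ a phase. For large $l$ and $\lambda$ this is a small perturbation in any given $C^k$ norm. Each bracket, however, takes one more derivative, so a bracket of depth $l+3$ is dominated by a wave packet of frequency $\lambda$. The bracket of this packet with itself has a nonzero mean. It follows that for a generic metric no regular field is orthogonal to all brackets.

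Density requires more, namely that no \emph{distribution} be orthogonal to all brackets. For an analytic metric, the closure of the bracket space is invariant under the linearized Euler flows of its own elements. This invariance passes to limits of analytic metrics, and averaging over the flows turns a distributional annihilator into a regular one.

Several ingredients are classical. Rapidly oscillating perturbations were used to prove generic properties by Henry \cite{Hen}. The production of a mean stress by a wave packet is the basic step of convex integration \cite{DS}. Smoothing by group averages goes back to G\aa rding, and analytic vectors were studied by Nelson \cite{Nel}.

\subsection{Main result}

A set is residual if it contains a countable intersection of open dense sets. Spaces of metrics carry the $C^\infty$ topology.

\begin{theorem}\label{main}
Every conformal class on $\Sigma$ contains a residual set $\cG$ of metrics with the following property. For $g\in\cG$ and any set $\cZ$ of band-limited fields, $V_g(\cZ)$ is dense in $\X$ if and only if $\cZ$ is not contained in a single eigenspace of $\Delta$.
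\end{theorem}

In particular, if $e$ and $e'$ are any two nonzero eigenmodes with different eigenvalues, then both $\{e,e'\}$ and $\{e+e'\}$ satisfy the bracket condition. Let $H$ be the space of divergence-free fields of class $H^1$, with norm $\|\cdot\|$.

\begin{theorem}\label{mixing}
Let $g\in\cG$, and let $v_1,\dots,v_d$ be band-limited fields not contained in a single eigenspace; $d=1$ is allowed. Then for every $\nu>0$ the equation \eqref{sns} has a unique invariant probability measure $\mathfrak m$ on $H$. There are $C,\eta,\gamma>0$ such that
\begin{align*}
\Big|\E f(u_t)-\int f\,d\mathfrak m\Big|\le Ce^{\eta\|u_0\|^2-\gamma t}\operatorname{Lip}(f)
\end{align*}
for all $u_0\in H$, $t\ge0$ and Lipschitz $f:H\to\R$.
\end{theorem}

The proof does not exhibit a particular metric in $\cG$. We also make no claim about approximate controllability, for which only some of the brackets may be used.

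The article is organized as follows. Section \ref{s:geo} fixes the geometric setting. Section \ref{s:eig} computes the variation of eigenfunctions under oscillating perturbations. Section \ref{s:br} does the same for brackets and excludes regular annihilators. Theorem \ref{main} is proved in Section \ref{s:dense}, using an estimate from Appendix \ref{app}. In Section \ref{s:mix} we deduce Theorem \ref{mixing} from the theory of Hairer and Mattingly.

\section{Geometric background}\label{s:geo}

Fix a metric $g_0$ of constant curvature $K_0$ in the conformal class, and write $g=\rho g_0$ with $\rho\in C^\infty(\Sigma)$ positive. These $\rho$ form a Baire space. Sobolev norms refer to $g_0$, and so do operators with subscript $0$.

\subsection{Divergence-free fields}

We identify vector fields with $1$-forms using $g$. The Hodge star on $1$-forms is conformally invariant. Hence the following do not depend on $\rho$: the space $\X=\{\alpha:d{*}\alpha=0\}$, the inner product $(\alpha,\beta)=\int\alpha\wedge*\beta$, the projection $P$, and the orthogonal projection $\Pi$ onto harmonic forms. The operator $P$ is bounded on $W^{k,p}$ for $1<p<\infty$.

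We write $\X^s$ for the coclosed forms of class $H^s$, $s\in\R$. Their union $\X'$ is the dual of $\X$. For $V\subset\X$ we denote by $V^\perp$ its annihilator in $\X'$.

Set $\curl\alpha=*d\alpha=\rho^{-1}\curl_0\alpha$, and let $\Def y$ be the symmetric part of $\nabla y$. Then $\curl(*df)=\Delta f$, and $\Delta\alpha=*d\curl\alpha$ on $\X$. From $\nabla_\alpha\alpha=\frac12d|\alpha|^2+(\curl\alpha)*\alpha$ and integration by parts we get, for $\alpha,\beta\in\X$ and $y\in\X'$,
\begin{align}
B(\alpha,\beta)&=P\big((\curl\alpha)*\beta+(\curl\beta)*\alpha\big)\,,\label{B}\\
\curl B(\alpha,\beta)&=\la d\curl\alpha,\beta\ra+\la d\curl\beta,\alpha\ra\,,\label{curlB}\\
(y,B(\alpha,\beta))&=-2\int_\Sigma\Def y(\alpha,\beta)\,dv_g\,.\label{defB}
\end{align}
Each iterated bracket depends continuously, in $C^\infty$, on $\rho$ and on its arguments.

\subsection{Band-limited fields}

Let $\Delta\phi_k=-\mu_k\phi_k$, $0<\mu_1\le\mu_2\le\cdots$, be the nonconstant eigenfunctions. The band-limited fields are the finite sums $h+\sum c_k*d\phi_k$ with $h$ harmonic. If $v$ is an eigenmode, then $(\curl v)*v$ is exact, so $B(v,v)=0$. By polarization $B$ vanishes on each eigenspace.

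A band-limited field that vanishes on an open set vanishes everywhere. Indeed, polynomials in $\Delta$ isolate its components, and each component has the unique continuation property. The same holds for finite sums of eigenfunctions.

The set
\begin{align*}
\cS_N=\{\rho:\mu_1<\dots<\mu_{N+1}\}
\end{align*}
is open and dense \cite{Uhl,BU}. To see that conformal variations suffice, replace $\rho$ by $(1+tf)\rho$. A multiple eigenvalue $\mu$ then splits according to the form $-\mu\int f\phi\phi'dv_g$ on its eigenspace. This form is not scalar if $f$ is the product of two orthogonal elements of the eigenspace.

For $\rho\in\cS_N$, let $E_N(\rho)$ be spanned by the harmonic forms and $*d\phi_1,\dots,*d\phi_N$. Set
\begin{align*}
\cP_N=\{(\rho,v):\rho\in\cS_N,\ v\in E_N(\rho),\ (v,v)=1\}\,.
\end{align*}
Simple eigenfunctions depend continuously on $\rho$, so the projection $\pi:\cP_N\to\cS_N$ is proper. Thus, if $F\subset\cP_N$ is closed, then $\pi(F)$ is nowhere dense as soon as it has empty interior.

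To a band-limited field $v$ we associate
\begin{align}\label{qTheta}
\omega=\curl v\,,\qquad q=\la d\omega,v\ra\,,\qquad\Theta=(\Delta\omega)v-\omega*d\omega\,.
\end{align}
By \eqref{curlB}, $\curl B(v,v)=2q$.

\begin{lemma}\label{theta}
If $v$ is band-limited and not an eigenmode, then $\Theta\ne0$ on a dense open set.
\end{lemma}
\begin{proof}
Since $v$ is not harmonic, $\Delta\omega$ and $d\omega$ are nonzero on a dense open set. Suppose that $\Theta=0$ on a connected open subset of this set. There $v=f*d\omega$ with $f=\omega/\Delta\omega$. The equation $d{*}v=0$ gives $df\wedge d\omega=0$, and $\curl v=\omega$ gives $\la df,d\omega\ra=0$. Hence $f$ is a constant. The band-limited field $v-f\Delta v$ then vanishes on an open set, and so everywhere. This makes $v$ an eigenmode.
\end{proof}

\section{Variation of eigenfunctions}\label{s:eig}

In this section we introduce the oscillating perturbations and use them to show that generically $q$ vanishes on no open set.

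Fix a finite atlas. A \emph{test triple} $(U,D,S)$ consists of coordinate discs $D\Subset U$ with rational centres and radii, and a nonzero linear function $S$ of the coordinates with rational coefficients. There are countably many test triples. For each $D$ fix a nonzero $b\in C_c^\infty(D)$ with $b\ge0$.

Given $\rho\in\cS_N$, a test triple and an integer $l\ge6$, define for large $\lambda$
\begin{align}\label{pert}
\rho_\lambda=(1+\lambda^{-l}b\cos\lambda S)\rho\,,\qquad g_\lambda=\rho_\lambda g_0\,,\qquad\theta=b/|dS|^2\,.
\end{align}
Then $\rho_\lambda\to\rho$ in $C^{l-1}$. Any given $C^\infty$ neighbourhood of $\rho$ therefore contains $\rho_\lambda$ for all large $\lambda$, provided $l$ is chosen large enough. Operators and inner products without a subscript refer to $g$.

We say that a family of tensor fields $f_\lambda$ belongs to $\cO_m$ if
\begin{align*}
\|f_\lambda\|_{W^{k,p}}\le C_{k,p}\lambda^{m+k}\qquad\text{for all }k\ge0,\ 2\le p<\infty\,.
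\end{align*}
Then $\cO_m\cO_{m'}\subset\cO_{m+m'}$, $\nabla\cO_m\subset\cO_{m+1}$ and $P\cO_m\subset\cO_m$. Families bounded in $C^\infty$ belong to $\cO_0$. We call a family \emph{tame} if it is bounded in $C^\infty_{\rm loc}(\Sigma\setminus\supp b)$.

\begin{lemma}\label{wkb}
For $k\le N$, the $k$-th eigenvalue of $g_\lambda$ is $\mu_k^\lambda=\mu_k+O(\lambda^{-l-3})$. It has a tame eigenfunction satisfying
\begin{align*}
\phi_k^\lambda=\phi_k+\lambda^{-l-2}\mu_k\phi_k\theta\cos\lambda S+\cO_{-l-3}\,.
\end{align*}
\end{lemma}
\begin{proof}
We drop $k$ and write $m_\lambda=\rho_\lambda/\rho$. The eigenvalue equation is $\Delta\phi^\lambda=-\mu^\lambda m_\lambda\phi^\lambda$. For $f\in C_c^\infty(D)$,
\begin{align*}
(\Delta+\mu)(fe^{i\lambda S})=(-\lambda^2|dS|^2f+\lambda f_1+f_2)e^{i\lambda S}
\end{align*}
with $f_1,f_2\in C_c^\infty(D)$. Dividing by $|dS|^2$ three times in succession, we find
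\begin{align*}
\psi=\lambda^{-2}\mu\phi\theta\cos\lambda S+\cO_{-3}\qquad\text{with}\qquad(\Delta+\mu)\psi=-\mu\phi b\cos\lambda S+\cO_{-3}\,.
\end{align*}
Thus $\tilde\phi=\phi+\lambda^{-l}\psi$ satisfies $(\Delta+\mu m_\lambda)\tilde\phi\in\cO_{-l-3}$.

By the min-max principle the eigenvalues of $g_\lambda$ converge to those of $g$, and $\mu$ is simple. The spectral theorem gives $\mu^\lambda-\mu=O(\lambda^{-l-3})$. It also shows that the projection $\phi^\lambda$ of $\tilde\phi$ onto the eigenspace satisfies $\|\phi^\lambda-\tilde\phi\|_{L^2}=O(\lambda^{-l-3})$. The difference $r=\phi^\lambda-\tilde\phi$ solves $\Delta r=-\mu^\lambda m_\lambda r+\cO_{-l-3}$. The $W^{2,2}$ estimate bounds $r$ in every $L^p$, and induction with the $W^{j+2,p}$ estimates gives $r\in\cO_{-l-3}$. Tameness follows from interior regularity, since $m_\lambda=1$ outside $\supp b$.
\end{proof}

Now let $(\rho_\lambda,v_\lambda)\in\cP_N$. Write $v_\lambda=h+\sum c_k*d\phi_k^\lambda$, and define the \emph{comparison field} $v=h+\sum c_k*d\phi_k$. The coefficients $h,c_k$ depend on $\lambda$ but are bounded. So $v$ stays in a bounded subset of $E_N(\rho)$, and all estimates below are uniform over this subset. Let $\omega,q,\Theta$ be associated to $(g,v)$ by \eqref{qTheta}, and $\omega_\lambda,q_\lambda,\Theta_\lambda$ to $(g_\lambda,v_\lambda)$.

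Since $\omega=-\sum\mu_kc_k\phi_k$ and $\Delta\omega=\sum\mu_k^2c_k\phi_k$, Lemma \ref{wkb} gives
\begin{align}
v_\lambda&=v+\lambda^{-l-1}\omega\theta\sin(\lambda S)*dS+\cO_{-l-2}\,,\label{vl}\\
\omega_\lambda&=\omega-\lambda^{-l-2}(\Delta\omega)\theta\cos\lambda S+\cO_{-l-3}\,.\label{ol}
\end{align}
Using $\la d\omega,*dS\ra=-\la*d\omega,dS\ra$ we obtain
\begin{align}\label{ql}
(1+\lambda^{-l}b\cos\lambda S)\,q_\lambda=\la d\omega_\lambda,v_\lambda\ra=q+\lambda^{-l-1}\theta\la\Theta,dS\ra\sin\lambda S+\cO_{-l-2}\,.
\end{align}
By Sobolev embedding, $v_\lambda-v$, $q_\lambda-q$ and $\Theta_\lambda-\Theta$ tend to zero uniformly.

\begin{proposition}\label{nonsteady}
For a residual set of $\rho$, every band-limited field that is not an eigenmode has $q\ne0$ on a dense open set.
\end{proposition}
\begin{proof}
For a test triple and integers $N,n$, consider the closed set
\begin{align*}
F=\{(\rho,v)\in\cP_N:q=0\text{ and }|\la\Theta,dS\ra|\ge1/n\text{ on }D\}\,.
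\end{align*}
Suppose that $\rho\in\bigcap_N\cS_N$ has a field violating the claim. By Lemma \ref{theta}, $\rho$ lies in one of the countably many sets $\pi(F)$. It remains to show that $\pi(F)$ has empty interior.

Let $\rho$ be an interior point. For a suitable $l$ and all large $\lambda$ there is a $v_\lambda$ with $(\rho_\lambda,v_\lambda)\in F$. Multiply \eqref{ql} by $b\sin\lambda S$ and integrate. The left-hand side vanishes, and the term with $q$ is $O(\lambda^{-\infty})$ by nonstationary phase. Hence
\begin{align*}
\int b\theta\la\Theta,dS\ra\,dv_g=O(\lambda^{-1})\,.
\end{align*}
This is impossible, because $|\la\Theta,dS\ra|\ge1/(2n)$ on the connected set $D$ for large $\lambda$.
\end{proof}

\section{Variation of brackets}\label{s:br}

In this section we show that deep brackets for $g_\lambda$ are wave packets. We then use them to study the annihilator of $V_g(v):=V_g(\{v\})$.

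\subsection{Wave packets}

\begin{proposition}\label{packet}
Let $(\rho_\lambda,v_\lambda)\in\cP_N$, with comparison field $v$. There are $z_\lambda\in V_{g_\lambda}(v_\lambda)$ such that $z_\lambda\to0$ in $C^\infty_{\rm loc}(\Sigma\setminus\supp b)$ and
\begin{align}\label{z}
z_\lambda=\RE(ae^{i\lambda S})*dS+\cO_{-1}\,,\qquad a=-2i^{l+1}\theta q\la v,dS\ra^{l+2}\,.
\end{align}
\end{proposition}
\begin{proof}
Set $w_0=v_\lambda$, $w_{j+1}=B_{g_\lambda}(v_\lambda,w_j)$ and $\Omega_j=\curl_{g_\lambda}w_j$. By \eqref{B} and \eqref{curlB},
\begin{align}
w_{j+1}&=P(\Omega_j*v_\lambda+\omega_\lambda*w_j)\,,\label{r1}\\
\Omega_{j+1}&=(1+\lambda^{-l}b\cos\lambda S)^{-1}\big(\la d\Omega_j,v_\lambda\ra+\la d\omega_\lambda,w_j\ra\big)\,.\label{r2}
\end{align}
Let $\bar w_j,\bar\Omega_j$ be the same objects for $(g,v)$. They are bounded in $C^\infty$. We claim that for $j\ge1$
\begin{align}\label{ind}
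w_j=\bar w_j+\cO_{j-l-2}\,,\qquad\Omega_j=\bar\Omega_j+\lambda^{j-l-1}\RE(a_je^{i\lambda S})+\cO_{j-l-2}\,,
\end{align}
where $a_j=-2bq\,(i\la v,dS\ra)^{j-1}$.

For $j=1$ we have $w_1=2P(\omega_\lambda*v_\lambda)$ and $\Omega_1=2q_\lambda$, so the claim follows from \eqref{vl}--\eqref{ql}. Assume it for some $j\ge1$. We have $\Omega_j-\bar\Omega_j\in\cO_{j-l-1}$, and both $v_\lambda-v$ and $d\omega_\lambda-d\omega$ belong to $\cO_{-l-1}$. Hence \eqref{r1} gives $w_{j+1}-\bar w_{j+1}\in\cO_{j-l-1}$. In \eqref{r2}, the term in which $d$ falls on the exponential in $\Omega_j$ contributes $\lambda^{j-l}\RE(i\la v,dS\ra a_je^{i\lambda S})$. All other contributions to $\Omega_{j+1}-\bar\Omega_{j+1}$ lie in $\cO_{j-l-1}$. This includes those of the prefactor, which is $1+\cO_{-l}$. The claim follows.

Define $z_\lambda=\lambda^{-1}w_{l+3}$. By \eqref{r1} and \eqref{ind} with $j=l+2$,
\begin{align*}
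z_\lambda=P\big(\RE(a_{l+2}e^{i\lambda S})*v\big)+\cO_{-1}\,.
\end{align*}
For $f\in C_c^\infty(D)$ we have $fe^{i\lambda S}dS=d(fe^{i\lambda S}/i\lambda)+\cO_{-1}$. So, modulo $\cO_{-1}$, the projection $P$ annihilates $fe^{i\lambda S}dS$ and fixes $fe^{i\lambda S}*dS$. The component of $*v$ along $*dS$ is $\la v,dS\ra|dS|^{-2}*dS$. This proves \eqref{z}.

Finally, $w_0$ and $\Omega_0$ are tame. If $w_j$ and $\Omega_j$ are tame, then so is $\Omega_{j+1}$ by \eqref{r2}. If moreover $j+1\le l+2$, then $w_{j+1}$ is bounded in $L^2$ by \eqref{ind}. Being coclosed with tame curl, it is tame by elliptic regularity. By induction $\Omega_{l+3}$ is tame. Outside $\supp b$, therefore, $\curl z_\lambda\to0$ in $C^\infty_{\rm loc}$, while $z_\lambda\to0$ in $L^2$ by \eqref{z}. Elliptic regularity finishes the proof.
\end{proof}

\subsection{Regular annihilators}

\begin{proposition}\label{killing}
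There is a residual set $\cG_0\subset\bigcap_N\cS_N$ with the following property. Let $\rho\in\cG_0$, and let $v$ be band-limited and not an eigenmode. If $y\in V_g(v)^\perp$ is of class $H^3_{\rm loc}$ on an open set $O$, then $\Def y=0$ on $O$.
\end{proposition}
\begin{proof}
For a test triple and integers $N,n$, let $F$ be the set of $(\rho,v)\in\cP_N$ such that $|q\la v,dS\ra|\ge1/n$ on $D$ and some $y\in V_g(v)^\perp$ satisfies
\begin{align}\label{ycond}
\|y\|_{H^{-n}}+\|y\|_{H^3(U)}\le n\,,\qquad\Def y(*dS,*dS)\ge1/n\ \text{ on }D\,.
\end{align}
The set $F$ is closed. Indeed, along a convergent sequence in $F$, a subsequence of the $y$'s converges weakly in $H^{-n}$ and in $H^3(U)$, hence in $C^1(\overline D)$. Each iterated bracket converges in $C^\infty$, so the limit is again an annihilator.

Suppose that $\rho$ is an interior point of $\pi(F)$. For a suitable $l$ and all large $\lambda$ we have $(\rho_\lambda,v_\lambda)\in F$, with an annihilator $y_\lambda$ satisfying \eqref{ycond} for $g_\lambda$. Let $z_\lambda$ be given by Proposition \ref{packet}. Since $B_{g_\lambda}(z_\lambda,z_\lambda)\in V_{g_\lambda}(v_\lambda)$, formula \eqref{defB} gives
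\begin{align}\label{zero}
\int_\Sigma\Def_{g_\lambda}y_\lambda(z_\lambda,z_\lambda)\,dv_{g_\lambda}=0
\end{align}
in the sense of distributions.

Split the integral with a cutoff $\zeta\in C_c^\infty(U)$ that equals $1$ near $\overline D$. The part with $1-\zeta$ tends to zero, because $y_\lambda$ is bounded in $H^{-n}$ and $z_\lambda\to0$ smoothly away from $\overline D$. On $\supp\zeta$ the tensors $\Def_{g_\lambda}y_\lambda$ are uniformly bounded. By \eqref{z} and \eqref{ycond}, the part with $\zeta$ is at least
\begin{align*}
\frac1n\int\big(\RE(ae^{i\lambda S})\big)^2dv_{g_\lambda}-o(1)=\frac1{2n}\int|a|^2dv_g-o(1)\,.
\end{align*}
For large $\lambda$ the comparison field satisfies $|q\la v,dS\ra|\ge1/(2n)$ on $D$, and $q$ and $v$ are bounded. Thus $|a|\ge c\,b$ with $c>0$ independent of $\lambda$. This contradicts \eqref{zero}, so $\pi(F)$ is nowhere dense.

Let $\cG_0$ consist of those $\rho\in\bigcap_N\cS_N$ that satisfy the conclusion of Proposition \ref{nonsteady} and lie in none of the sets $\pi(F)$. Take $\rho,v,y$ as in the statement, with $(v,v)=1$, and suppose that the continuous tensor $\Def y$ is not identically zero on $O$. Then there is a point of $O$ where $\Def y\ne0$ and $q\ne0$, and hence $v\ne0$. At this point a dense open set of covectors $\xi$ satisfies $\Def y(*\xi,*\xi)\ne0$ and $\la v,\xi\ra\ne0$. Choose a small test triple around the point, with $U\Subset O$ and with $dS$ in this set of covectors. Replacing $y$ by $-y$ if necessary, we get $(\rho,v)\in F$ for large $N$ and $n$. This is a contradiction.
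\end{proof}

\begin{proposition}\label{ab}
Let $\rho\in\cG_0$, let $v$ be band-limited and not an eigenmode, and set $V=V_g(v)$. Then
\begin{enumerate}
\item $V^\perp\cap\X^3=\{0\}$;
\item $\{w(x):w\in V\}=T_x^*\Sigma$ for every $x\in\Sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Proposition \ref{killing}, any $y\in V^\perp\cap\X^3$ is a Killing field. As a derivation on functions it is skew-symmetric and commutes with $\Delta$. The spectrum is simple, so it annihilates every eigenfunction. Hence $y=0$.

(2) Suppose that $\xi\ne0$ is orthogonal to $w(x)$ for all $w\in V$. Then $y=P(\xi\delta_x)$ belongs to $V^\perp$. We have $y=\xi\delta_x-df$, where $\Delta f$ is the divergence of $\xi\delta_x$. In a conformal coordinate $z$ centred at $x$, the function $f$ equals $\RE(c/z)$ plus a harmonic function, with $c\ne0$. Thus $y$ is smooth, closed and unbounded on $\Sigma\setminus\{x\}$. By Proposition \ref{killing}, $\Def y=0$ there. Together with $dy=0$ this gives $\nabla y=0$, so $|y|$ is constant on $\Sigma\setminus\{x\}$. This is a contradiction.
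\end{proof}

\section{Density of the brackets}\label{s:dense}

In this section we pass from regular annihilators to arbitrary ones and prove Theorem \ref{main}.

\subsection{Linearized Euler flows}

For $w\in\X$ let $A_w=B(w,\cdot)$, and let $\Phi^w_t$ be the flow of $w$, which preserves $dv_g$. For $f$ of mean zero set $Kf=*d\Delta^{-1}f$, so that $\beta=K\curl\beta+\Pi\beta$ for $\beta\in\X'$. The operators
\begin{align*}
\Gamma^0_w(t)\beta=K\big((\curl\beta)\circ\Phi^w_t\big)+\Pi\beta
\end{align*}
form a strongly continuous group on each $\X^s$.

\begin{lemma}\label{group}
The operator $A_w$ generates a strongly continuous group $\Gamma_w(t)$ on each $\X^s$, and these groups agree on $\X$. The operators $\Gamma_w(t):\X^s\to\X^s$ and $\Gamma_w(t)-\Gamma^0_w(t):\X^s\to\X^{s+1}$ are bounded, uniformly for $(\rho,w,t)$ in compact sets. If $(\rho_m,w_m)\to(\rho,w)$ in $C^\infty$, then the corresponding groups converge strongly on each $\X^s$.
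\end{lemma}
\begin{proof}
The generator of $\Gamma_w^0$ is $A^0_w\beta=K\la d\curl\beta,w\ra$. By \eqref{curlB},
\begin{align*}
(A_w-A_w^0)\beta=K\la d\curl w,\beta\ra+\Pi A_w\beta\,.
\end{align*}
This operator maps $\X^s$ to $\X^{s+1}$ for every $s$. The first two statements follow from the Dyson series for a bounded perturbation. For the last one, let $\Gamma_m$ and $A_m$ be the objects for $(\rho_m,w_m)$. For $\beta\in\X$,
\begin{align*}
\Gamma_m(t)\beta-\Gamma_w(t)\beta=\int_0^t\Gamma_m(t-\tau)(A_m-A_w)\Gamma_w(\tau)\beta\,d\tau\to0\,,
\end{align*}
and the uniform bounds extend the convergence to $\X^s$.
\end{proof}

\subsection{Analytic metrics}

Analyticity refers to the real-analytic structure given by conformal coordinates, in which $g_0$ is analytic. Analytic $\rho$ are dense, since finite sums of eigenfunctions of $g_0$ are analytic.

\begin{lemma}\label{inv}
Let $\rho$ be analytic, $v$ band-limited and $V=V_g(v)$. Then $\Gamma_w(t)V$ is contained in the closure of $V$ in $\X$, for all $w\in V$ and $t\in\R$.
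\end{lemma}
\begin{proof}
By analytic elliptic regularity, $v$ is analytic and $P$ preserves analyticity. Hence all elements of $V$ are analytic. Let $\beta\in V$ and $y\in V^\perp$. The $n$-th derivative of $f(t)=(y,\Gamma_w(t)\beta)$ is $(y,\Gamma_w(t)A_w^n\beta)$. By Lemma \ref{anvec} it is bounded by $C^{n+1}n!$ on each bounded interval, so $f$ is analytic on $\R$. All its derivatives vanish at $0$, since $A_w^n\beta\in V$. Thus $f=0$, and the Hahn--Banach theorem gives the claim.
\end{proof}

\begin{proposition}\label{limit}
Let $(\rho_m,v_m)\to(\rho,v)$ in $\cP_N$. Assume that each $\rho_m$ is analytic, that $\rho\in\cG_0$, and that $v$ is not an eigenmode. Set $V_m=V_{\rho_mg_0}(v_m)$. Then $\dist_{H^s}(\chi,V_m)\to0$ for every $\chi\in\X$ and every $s$.
\end{proposition}
\begin{proof}
Let $E$ be the set of $\chi\in\X$ for which the conclusion holds for every $s$. It is a closed subspace of $\X$. Every $w\in V:=V_g(v)$ is the $C^\infty$ limit of elements $w_m\in V_m$, given by the same combination of brackets. In particular $V\subset E$.

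The space $E$ is invariant under $\Gamma_w(t)$ for $w\in V$. Indeed, let $\chi_m\in V_m$ converge to $\chi\in E$ in $H^s$, and let $\Gamma_m$ be the group of $(\rho_m,w_m)$. By Lemma \ref{inv}, $\Gamma_m(t)\chi_m$ lies in the closure of $V_m$. By Lemma \ref{group}, it converges to $\Gamma_w(t)\chi$ in $H^s$.

By Proposition \ref{ab}(2) and compactness, there are fields $w^1,\dots,w^r\in V$ that span every tangent space. Let $\varphi_\eps$ be a smooth probability density on $\R^r$ supported in $\{|t|\le\eps\}$, and define
\begin{align*}
T_\eps=\int_{\R^r}\varphi_\eps(t)\,\Gamma_{w^1}(t_1)\cdots\Gamma_{w^r}(t_r)\,dt\,.
\end{align*}
Then $T_\eps E\subset E$. As $\eps\to0$, the operators $T_\eps$ are uniformly bounded and converge strongly to the identity on each $\X^s$.

We claim that for small $\eps$ the operator $T_\eps$ maps $\X^s$ to $\X^{s+1}$ for every $s$. By Lemma \ref{group} it suffices to prove this with each $\Gamma$ replaced by $\Gamma^0$. The resulting operator is
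\begin{align*}
\beta\mapsto K\int\varphi_\eps(t)(\curl\beta)\circ\Psi_t\,dt+\Pi\beta\,,\qquad\Psi_t=\Phi^{w^r}_{t_r}\circ\dots\circ\Phi^{w^1}_{t_1}\,.
\end{align*}
For small $|t|$, the map $(t,x)\mapsto(x,\Psi_t(x))$ is a submersion into $\Sigma\times\Sigma$. The kernel of the averaging operator is the push-forward of a smooth compactly supported density by this map, and is therefore smooth. The claim follows.

Now let $y\in E^\perp$, say $y\in\X^{-k}$. The adjoint $T_\eps^*$ preserves $E^\perp$ and also gains one derivative. By Proposition \ref{ab}(1),
\begin{align*}
(T_\eps^*)^{k+3}y\in E^\perp\cap\X^3\subset V^\perp\cap\X^3=\{0\}\,.
\end{align*}
Thus $(y,\chi)=\lim_{\eps\to0}(y,T_\eps^{k+3}\chi)=0$ for all $\chi\in\X$. Hence $y=0$ and $E=\X$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $(\chi_i)$ be a dense sequence in $\X$. For positive integers $N,n,i,s$, let $Z$ be the set of $(\rho,v)\in\cP_N$ such that
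\begin{align*}
\|\Delta v-(\Delta v,v)v\|_{L^2}\ge1/n\qquad\text{and}\qquad\dist_{H^s}(\chi_i,V_g(v))\ge1/n\,.
\end{align*}
The distance is an infimum of continuous functions of $(\rho,v)$, so $Z$ is closed.

Suppose that $\pi(Z)$ contains a nonempty open set. This set contains some $\rho\in\cG_0$ and a sequence of analytic $\rho_m\to\rho$. Choose $v_m$ with $(\rho_m,v_m)\in Z$. Along a subsequence $v_m\to v$, and the first inequality shows that $v$ is not an eigenmode. The second inequality then contradicts Proposition \ref{limit}. So $\pi(Z)$ is nowhere dense.

Let $\cG$ be the set of metrics $\rho g_0$ with $\rho\in\cG_0$ outside all the sets $\pi(Z)$. For $g\in\cG$, the space $V_g(v)$ is dense whenever $v$ is band-limited and not an eigenmode. If $\cZ$ is not contained in one eigenspace, then its span contains such a $v$, and $V_g(\cZ)\supset V_g(v)$. If $\cZ$ is contained in one eigenspace, then $V_g(\cZ)$ is the span of $\cZ$, which is finite-dimensional. \qed

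\begin{remark}
The sets $\cS_N$ and $Z$ can be defined over the space of all metrics, with $\chi_i$ replaced by the Leray projections of a dense sequence of $1$-forms. They are again open and closed, respectively. So the metrics with simple spectrum that satisfy the conclusion of Theorem \ref{main} form a $G_\delta$ set. Being dense in each conformal class, this set is residual among all metrics.
\end{remark}

\section{Exponential mixing}\label{s:mix}

In this section we deduce Theorem \ref{mixing}. We write $\mathsf P_t$ for the Markov semigroup, and $J_{s,t}$, $J^{(2)}_{s,t}$ for the first two derivatives of $u_t$ with respect to $u_s$. For $C^1$ functions $f$ that are bounded together with their derivative, we abbreviate
\begin{align*}
I_t=\big(\mathsf P_tf^2\big)^{1/2}\,,\qquad I_t'=\big(\mathsf P_t\|Df\|^2\big)^{1/2}\,.
\end{align*}
We use the following special cases of two theorems of Hairer and Mattingly. In both, $\cV(u)=e^{\eta\|u\|^2}$ for some $\eta>0$.

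\begin{theorem}[{\cite[Theorem 8.1]{HM11}}]\label{HMa}
Let $L\ge1$ be a self-adjoint operator with compact resolvent on a Hilbert space $H$, and let $H_s=D(L^s)$. Consider $du=(-Lu+\mathcal N(u))dt+\sum v_kdW_k$, where $v_k\in\bigcap_sH_s$ and $\mathcal N$ is a polynomial of degree two with symmetric bilinear part $\mathcal N_2$. Assume the following.
\begin{enumerate}
\item For some $\alpha\in[0,1)$ and all $s\ge-\alpha$, the map $\mathcal N:H_{s+\alpha}\to H_s$ is continuous, and $u\mapsto D\mathcal N(u)^*$ is continuous from some $H_{s'}$ to the bounded operators $H_{s+\alpha}\to H_s$.
\item $\E\cV(u_1)\le C\cV(u_0)^{\eta'}$ for some $\eta'<1$. For all $p,\delta>0$, the suprema over $0\le s\le t\le1$ of $\|u_t\|$, $\|J_{s,t}\|$ and $\|J^{(2)}_{s,t}\|$ have $p$-th moments at most $C_{p,\delta}\cV(u_0)^\delta$.
\item The smallest subspace containing the $v_k$ and closed under $\mathcal N_2$ is dense.
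\end{enumerate}
Then there is $\gamma_0\in(0,1)$ such that, for every $R$ and all positive even integers $t$,
\begin{align}\label{locgrad}
\|D\mathsf P_tf(u)\|\le C_R\big(I_t(u)+\gamma_0^tI'_t(u)\big)\qquad\text{for }\|u\|^2\le R\,.
\end{align}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.4 and Corollary 3.5]{HM08}}]\label{HMb}
Let $u_t$ be given by an almost surely $C^1$ stochastic flow on $H$. Assume the following.
\begin{enumerate}
\item For some $c>0$ and all $r\in[\frac12,4]$ and $t\in[0,1]$,
$\E[\cV(u_t)^r(1+\|J_{0,t}\|)]\le C\cV(u_0)^{re^{-ct}}$.
\item $\|D\mathsf P_tf\|\le C\cV^{1/2}(I_t+\eps(t)I_t')$ for large $t$, where $\eps(t)\to0$.
\item For all $R,\delta>0$ and every sufficiently large $t$, $\inf_{\|u_0\|\le R}\mathbb P(\|u_t\|\le\delta)>0$.
\end{enumerate}
Then there is a unique invariant probability measure. Moreover $\mathcal W(\mathsf P_t^*m,\mathsf P_t^*m')\le Ce^{-\gamma t}\mathcal W(m,m')$ for some $\gamma>0$, where $\mathcal W$ is the $1$-Wasserstein distance for the line element $\cV(u)\|du\|$.
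\end{theorem}

\begin{proof}[Proof of Theorem \ref{mixing}]
We take $\|u\|^2=\int(|u|^2+|\curl u|^2)dv_g$. Conservation of energy and enstrophy says that $B(u,u)$ is orthogonal to $u$ in $H$. Global well-posedness and smooth dependence on $u_0$ follow as on the torus; see \cite{KS,HM11}.

\emph{A priori bounds.} Let $X=\|u\|^2$ and $Y=\|u\|_{H^2}^2$, with the $H^2$ norm normalized so that $Y\ge X$. The assumption on $\kappa$ gives $\la(\kappa-\nu\Delta)u,u\ra_H\ge cY$ for some $c>0$. With $Q=\sum\|v_k\|^2$, It\^o's formula gives
\begin{align}\label{ito}
dX\le(Q-2cY)dt+dM\,,\qquad d\la M\ra\le4QX\,dt\,.
\end{align}
We apply the exponential supermartingale bound to $X_s$ and to $e^{c(s-t)}X_s$. For $0<\sigma\le c/(4Q)$ this yields
\begin{align}
\E\exp\Big(\sigma X_t+\sigma c\int_0^tY_s\,ds\Big)&\le\exp(\sigma X_0+\sigma Qt)\,,\label{e1}\\
\E\exp\Big(\sigma X_t+\frac{\sigma c}2\int_0^te^{c(s-t)}Y_s\,ds\Big)&\le\exp(\sigma e^{-ct}X_0+\sigma Q/c)\,.\label{e2}
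\end{align}

By \eqref{curlB} and Ladyzhenskaya's inequality,
\begin{align*}
|\la B(u,\xi),\xi\ra_H|&\le CY^{1/2}\|\xi\|^{3/2}\|\xi\|_{H^2}^{1/2}\le\tfrac c2\|\xi\|_{H^2}^2+CY^{2/3}\|\xi\|^2\,,\\
|\la B(\xi,\xi'),\xi''\ra_H|&\le C\big(\|\xi\|\|\xi'\|_{H^2}+\|\xi\|_{H^2}\|\xi'\|\big)\|\xi''\|_{H^2}\,.
\end{align*}
Since $Y^{2/3}\le\delta Y+C_\delta$, the energy estimates for the first and second variations give, for every $\delta>0$,
\begin{align}\label{jac}
\|J_{s,t}\|+\|J^{(2)}_{s,t}\|\le C\exp\Big(\delta\int_s^tY_\tau\,d\tau+C_\delta(t-s)\Big)\,.
\end{align}
We fix $\eta=c/(16Q)$.

\emph{The local gradient bound.} We apply Theorem \ref{HMa} with $L=1+\kappa-\nu\Delta$ and $\mathcal N(u)=u-\frac12B(u,u)$, so that $H_s=\X^{1+2s}$. Condition (1) holds with $\alpha=3/4$. Indeed, $B$ maps $\X^r\times\X^r$ to $\X^{r-3/2}$ for $r\ge1$, and $D\mathcal N(u)^*$ is of order one when $u$ is regular enough. Condition (2) follows from \eqref{ito}--\eqref{jac} and the Burkholder--Davis--Gundy inequality. Condition (3) is Theorem \ref{main}. Thus \eqref{locgrad} holds.

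\emph{The global gradient bound.} Let $t$ be large, and write $t=t_0+2n$ with $t_0\in[0,2)$. Set $t_k=t_0+2k$, and let $\tau$ be the first $t_k$ with $X_{t_k}\le R$. By \eqref{e2}, on the event $\{X_s>R\}$ the conditional expectation of $\cV(u_{s+2})$ is at most $\vartheta\cV(u_s)$, where $\vartheta\to0$ as $R\to\infty$. Hence $\mathbb P(\tau\ge t_k)\le C\vartheta^k\cV(u_0)$.

By \eqref{e1} and \eqref{jac}, $\E\|J_{0,s}\|^4\le Ce^{Cs}\cV(u_0)$. Using the Cauchy--Schwarz inequality, we can therefore fix $R$ so large that
\begin{align*}
\E\big[\|J_{0,\tau}\|^2;\tau\le t/2\big]\le C\cV(u_0)\,,\qquad\E\big[\|J_{0,t}\|^2;\tau>t/2\big]\le Ce^{-t}\cV(u_0)\,.
\end{align*}
The Markov property gives
\begin{align*}
D\mathsf P_tf(u_0)=\E\big[D\mathsf P_{t-\tau}f(u_\tau)J_{0,\tau};\tau\le t/2\big]+\E\big[Df(u_t)J_{0,t};\tau>t/2\big]\,.
\end{align*}
We apply \eqref{locgrad} to the first term and the Cauchy--Schwarz inequality to both. This proves condition (2) of Theorem \ref{HMb} with $\eps(t)=\gamma_0^{t/2}+e^{-t/2}$.

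\emph{Conclusion.} Condition (1) of Theorem \ref{HMb} follows from \eqref{e2} with $\sigma=r\eta$ and \eqref{jac} with small $\delta$. For condition (3), note that without noise $\|u_t\|\le e^{-ct}\|u_0\|$. The equation for $u-\sum v_kW_k$ shows that $u_t$ is continuous in $W\in C([0,t])$ at $W=0$, uniformly for $\|u_0\|\le R$. Every neighbourhood of $W=0$ has positive probability, so (3) holds.

Finally, $\mathcal W(\delta_{u_0},\mathfrak m)\le C\cV(u_0)^2$, because $\mathfrak m$ integrates $\cV^2$ by \eqref{e2}. Since $\cV\ge1$, Theorem \ref{HMb} gives the stated bound with $2\eta$ in place of $\eta$.
\end{proof}

\appendix

\section{Analytic vectors}\label{app}

\noindent Here we prove the estimate used in Lemma \ref{inv}. The argument is Ovsyannikov's iteration in a scale of analytic norms, chosen so that $\Delta_0^{-1}$ is uniformly bounded.

\begin{lemma}\label{anvec}
Let $\rho$ and $w,\beta\in\X$ be analytic. For each $s$ there is a $C$ such that $\|A_w^n\beta\|_{H^s}\le C^{n+1}n!$ for all $n$.
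\end{lemma}
\begin{proof}
On the unit tangent bundle of $g_0$, let $X_1$ be the geodesic field, $X_3$ the generator of the rotations of the fibres, and $X_2=[X_3,X_1]$. These fields are analytic, preserve the Liouville measure, and satisfy
\begin{align*}
[X_3,X_2]=-X_1\,,\qquad[X_1,X_2]=K_0X_3\,.
\end{align*}
The symmetric operator $\mathsf C=X_1^2+X_2^2+K_0X_3^2$ therefore commutes with each $X_j$. It equals $\Delta_0$ on functions lifted from $\Sigma$.

For a word $I$ in $\{1,2,3\}$, let $X_I$ be the corresponding product, and set
\begin{align*}
\|f\|_\sigma=\sum_{k\ge0}\frac{\sigma^k}{k!}\max_{|I|=k}\|X_If\|_{L^2}\,.
\end{align*}
Define $|f|_\sigma$ in the same way with $L^\infty$ in place of $L^2$. By Cauchy's estimates, both norms are finite for analytic $f$ and small $\sigma$. For $0<\sigma'<\sigma$ we have
\begin{align}\label{scale}
\|cf\|_\sigma\le|c|_\sigma\|f\|_\sigma\,,\qquad\|X_jf\|_{\sigma'}\le\frac{\|f\|_\sigma}{\sigma-\sigma'}\,,\qquad\|\Delta_0^{-1}f\|_\sigma\le C\|f\|_\sigma\,.
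\end{align}
In the last inequality $f$ is a function of mean zero on $\Sigma$, and $C$ does not depend on $\sigma$.

The first inequality is Leibniz's rule, and the second follows from $(k+1)(\sigma')^k(\sigma-\sigma')\le\sigma^{k+1}$. For the third, decompose $f=\sum f_\mu$ along the eigenspaces of $-\Delta_0$. The functions $X_If_\mu$ are eigenfunctions of $\mathsf C$ with distinct eigenvalues, so they are orthogonal. Thus $\|X_I\Delta_0^{-1}f\|_{L^2}\le\mu_1(g_0)^{-1}\|X_If\|_{L^2}$.

For $\beta\in\X$ put $f=\curl_0\beta$ and $h=\Pi\beta$, so that $\beta=*d\Delta_0^{-1}f+h$. Set $\|\beta\|_\sigma=\|f\|_\sigma+\|h\|_{L^2}$. By \eqref{curlB},
\begin{align*}
\curl_0A_w\beta=\la d(\rho^{-1}f),w\ra_0+\la d\curl w,*d\Delta_0^{-1}f+h\ra_0\,.
\end{align*}
Lifted to the unit tangent bundle, this is a finite sum of terms $cf$, $cX_jf$, $cX_j\Delta_0^{-1}f$ and $c\,\ell(h)$. Here the coefficients $c$ are fixed analytic functions and the $\ell$ are linear functionals. Also $\|\Pi A_w\beta\|_{L^2}\le C\|\beta\|_{L^2}$. By \eqref{scale} there is a $\sigma_0>0$ such that
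\begin{align*}
\|A_w\beta\|_{\sigma'}\le\frac{C}{\sigma-\sigma'}\|\beta\|_\sigma\,,\qquad0<\sigma'<\sigma\le\sigma_0\,.
\end{align*}
Choose $\sigma\le\sigma_0$ with $\|\beta\|_\sigma<\infty$, and pass from $\sigma$ to $\sigma/2$ in $n$ equal steps. This gives
\begin{align*}
\|A_w^n\beta\|_{\sigma/2}\le(2Cn/\sigma)^n\|\beta\|_\sigma\le(2eC/\sigma)^nn!\,\|\beta\|_\sigma\,.
\end{align*}
The norm $\|\cdot\|_{\sigma/2}$ dominates every Sobolev norm, which proves the lemma.
\end{proof}

\end{document}
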